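\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\SG}{\langle\A\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
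\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\GrDeg}{GrDeg}

\begin{document}

\title[A short proof of the growth degree classification]
{A short proof of the growth degree classification for semigroups of
integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_n(\A)$ be the largest norm of a product of $n$ matrices from a finite
set $\A$. Bell, Coons and Hare showed that, for integer matrices with joint
spectral radius one, $m_n(\A)$ lies between two constant multiples of an
integer power of $n$. We give a short proof that uses only linear algebra and
the pigeonhole principle. It reads off the exponent from the nilpotency index
of a single ideal. The same argument yields their results on tame semigroups
of complex matrices and on regular sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{\Ab_1,\ldots,\Ab_m\}$ consist of complex $d\times d$ matrices. To a
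word $w=i_1\cdots i_n$ of length $|w|=n$ over $\Sigma_m=\{1,\ldots,m\}$ we
attach the product $\Ab_w=\Ab_{i_1}\cdots\Ab_{i_n}$; the empty word $\eps$
gives the identity matrix $\Ib$. Put
\[
 m_n(\A):=\max_{|w|=n}\|\Ab_w\|
 \qquad\text{and}\qquad
 \rho(\A):=\lim_{n\to\infty}m_n(\A)^{1/n}.
\]
The second quantity is the joint spectral radius of Rota and Strang \cite{RS}.
None of our statements depends on the norm, and we use the Euclidean operator
norm. We call $\A$ \emph{non-degenerate} if $m_n(\A)\neq0$ for infinitely many
$n$ or, equivalently, for all $n$.

When $\rho(\A)=1$, the sequence $m_n(\A)$ is $O(n^{d-1})$; see Bell
\cite{Bell}. For real matrices its order need not be an integer power of $n$:
building on work of Protasov and Jungers \cite{PJ}, Varney and Morris
\cite{VM} found a pair with $m_n(\A)\asymp n^{1/3}$. Jungers, Protasov and
Blondel \cite{JPB} excluded such behaviour for nonnegative integer matrices,
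and Bell, Coons and Hare \cite{BCH} did so for all integer matrices. Our
purpose is to give a simpler proof of their theorem.

\begin{theorem}[Bell, Coons and Hare]\label{thm:main}
For every finite non-degenerate set $\A$ of $d\times d$ integer matrices, the
limit
\[
 \GrDeg(\A):=\lim_{n\to\infty}\frac{\log m_n(\A)}{\log n}
\]
exists in $\mathbb{Z}_{\geqslant0}\cup\{\infty\}$. It is finite exactly when
$\rho(\A)=1$. If it has the finite value $k$, then there are $C_1,C_2>0$ with
\[
 C_1n^k\leqslant m_n(\A)\leqslant C_2n^k\qquad(n\geqslant1).
\]
\end{theorem}

The proof in \cite{BCH} puts the matrices in block triangular form by means of
the Jacobson density theorem. It then runs three inductions: one to obtain an
identity satisfied by the semigroup, one to analyse products of powers, and
one for the upper bound. The last of these invokes the theorem of McNaughton
and Zalcstein \cite{MZ} that a finitely generated periodic matrix semigroup is
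finite.

We replace all of this by one extremal choice. In the algebra generated by
$\A$, take a nilpotent ideal $\cJ$, of least dimension, modulo which there are
only finitely many products $\Ab_w$. Let $\cJ^k$ be its last nonzero power. A
telescoping sum gives $m_n(\A)=O(n^k)$. By minimality and the pigeonhole
principle, $\cJ$ is spanned by certain differences $\Ab_{puq}-\Ab_{pq}$ which,
modulo $\cJ^2$, are multiplied by $t$ when $u$ is repeated $t$ times. A nonzero
product of $k$ such differences gives the lower bound. Beyond elementary
linear algebra, we need only Newton's identities and the Jordan form of a
single matrix.

The argument applies to any finitely generated semigroup of complex matrices
with finitely many traces (Theorem~\ref{thm:traces}). It therefore recovers
the more general theorem of \cite{BCH} on tame semigroups, including the
formula for the exponent (Corollary~\ref{cor:tame}).

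It also covers the regular sequences of Allouche and Shallit \cite{AS}. The
\emph{shifts} of a function $f$ on $\Sigma_m^*$ are the functions
$f^u(w):=f(uw)$. For $R=\mathbb{Z}$ or $\mathbb{C}$, a function
$f:\Sigma_m^*\to R$ is \emph{$(R,m)$-regular} if its shifts span a finitely
generated $R$-module, and \emph{automatic} if in addition it has finitely many
values. Let $\cR_0(\Sigma_m)$ be the $\mathbb{C}$-algebra generated by the
automatic functions under the convolution
$(f\star g)(w):=\sum_{w=uv}f(u)g(v)$. Call $f$ \emph{non-degenerate} if its
support is infinite, and in that case set
\[
 \GrDeg(f):=\limsup_{n\to\infty}\frac{\log\max_{|w|=n}|f(w)|}{\log n},
\]
with $\log0=-\infty$.

\begin{theorem}[see \cite{BCH}]\label{thm:regular}
The growth degree of a non-degenerate $(\mathbb{Z},m)$-regular function $f$
belongs to $\mathbb{Z}_{\geqslant0}\cup\{\infty\}$, and it is finite exactly
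when $f\in\cR_0(\Sigma_m)$.
\end{theorem}

In the language of rational series, Theorem~\ref{thm:regular} goes back to
Sch\"utzenberger \cite{Sch}. The account by Berstel and Reutenauer
\cite[Chapter~9]{BR} uses finiteness of the set of traces, block triangular
forms, and words in which several factors are repeated at once. Colcombet,
Dou\'eneau-Tabot and Lopez \cite{CDL} determine the growth degree of the same
series by means of factorisation forests.

Several of our ingredients are borrowed. Lemma~\ref{lem:exists} is the
classical trace argument of Burnside and Schur, phrased through Dickson's
description of the radical; see \cite{AGLSW} for a recent use of this form.
Recording the classes of the prefix and the suffix at each cut of a word is
the idea of the kernel category of Rhodes and Tilson \cite{RT}. Steinberg
\cite{St} used that category to reprove the McNaughton--Zalcstein theorem, and
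his calculation with two diagonal blocks is the closest precedent for
Lemma~\ref{lem:loops}(ii). To finish the lower bound we expand a product of
differences and fill in an arithmetic progression, as is done in \cite{BCH}.
What appears to be new is the choice of a minimal ideal, together with
Lemma~\ref{lem:loops}(i), which makes the two bounds meet.

Section~\ref{sec:degree} contains the proof of Theorem~\ref{thm:main} and the
extension to tame semigroups. Theorem~\ref{thm:regular} is deduced in
Section~\ref{sec:regular}.

\section{Determination of finite growth degrees}\label{sec:degree}

Write $\SG:=\{\Ab_w:w\in\Sigma_m^*\}$, and let $\cS$ be the $\mathbb{C}$-span
of $\SG$. This is a finite-dimensional algebra containing $\Ib$. All ideals
are two-sided. For an ideal $\cJ$, the power $\cJ^j$ is the span of the
products of $j$ elements of $\cJ$, and $\cJ^0=\cS$. We call $\cJ$
\emph{admissible} if some power of $\cJ$ is zero and $\SG$ has finite image in
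$\cS/\cJ$.

The proof of Theorem~\ref{thm:main} rests on three lemmas.

\begin{lemma}\label{lem:exists}
If the trace takes finitely many values on $\SG$, then $\cS$ has an admissible
ideal.
\end{lemma}

\begin{proof}
Since $\tr(\Xb\Yb)=\tr(\Yb\Xb)$, the set
\[
 \cN:=\{\Tb\in\cS:\tr(\Tb\Xb)=0\text{ for all }\Xb\in\cS\}
\]
is an ideal. Choose a basis $\Xb_1,\ldots,\Xb_r$ of $\cS$ inside $\SG$. The
linear map $\Tb\mapsto(\tr(\Tb\Xb_i))_{i=1}^r$ on $\cS$ has kernel $\cN$ and
takes finitely many values on $\SG$. So $\SG$ is finite modulo $\cN$.

Each $\Tb\in\cN$ has $\tr(\Tb^j)=0$ for all $j\geqslant1$, so $\Tb^d=0$ by
Newton's identities. That $\cN$ itself is nilpotent follows by Nakayama's
argument. The decreasing chain of spaces $\cN^j\mathbb{C}^d$ stabilises at an
$\cS$-module $W$ with $\cN W=W$. Suppose that $W\neq0$, and let
$\vb_1,\ldots,\vb_e$ generate this module, with $e$ least. Then
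$\vb_e=\sum_{i=1}^e\Tb_i\vb_i$ for some $\Tb_i\in\cN$. But $\Ib-\Tb_e$ has the
inverse $\sum_{j=0}^{d-1}\Tb_e^j$ in $\cS$, so $\vb_e$ is redundant. Hence
$W=0$.
\end{proof}

Whenever the hypothesis of Lemma~\ref{lem:exists} holds, we fix an admissible
ideal $\cJ$ \emph{of least dimension} and define $k\geqslant0$ by
\begin{equation}\label{eq:k}
 \cJ^k\neq0,\qquad\cJ^{k+1}=0.
\end{equation}
The next two lemmas concern this ideal, and $\equiv$ denotes congruence modulo
$\cJ$. A \emph{loop} is a triple $(\Pb,\Ub,\Qb)$ of elements of $\SG$ with
\[
 \Pb\Ub\equiv\Pb\qquad\text{and}\qquad\Ub\Qb\equiv\Qb.
\]
Its \emph{increment} is the matrix $\Pb(\Ub-\Ib)\Qb$, which lies in $\cJ$.

\begin{lemma}\label{lem:loops}
\textup{(i)} The increments of loops span $\cJ$.

\textup{(ii)} For every loop $(\Pb,\Ub,\Qb)$ and every integer $t\geqslant1$,
\[
 \Pb(\Ub^t-\Ib)\Qb\in t\,\Pb(\Ub-\Ib)\Qb+\cJ^2.
\]
\end{lemma}

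\begin{proof}
(i) Let $\cL\subseteq\cJ$ be the span of the increments. If $(\Pb,\Ub,\Qb)$ is
a loop, then so is $(\Xb\Pb,\Ub,\Qb\Yb)$ for all $\Xb,\Yb\in\SG$. Thus $\cL$
is an ideal, and it is nilpotent because $\cJ$ is.

Let $h$ be the number of classes of $\SG$ modulo $\cJ$, and let
$|w|\geqslant h^2$. To each of the $|w|+1$ factorisations $w=xy$ assign the
pair of classes of $\Ab_x$ and $\Ab_y$. Two factorisations receive the same
pair, so $w=puq$ with
\[
 u\neq\eps,\qquad\Ab_{pu}\equiv\Ab_p,\qquad\Ab_{uq}\equiv\Ab_q.
\]
Then $(\Ab_p,\Ab_u,\Ab_q)$ is a loop, and so $\Ab_w-\Ab_{pq}\in\cL$. Repeating
this, we see that modulo $\cL$ every product equals one of length less than
$h^2$. Hence $\cL$ is admissible, and $\cL=\cJ$ by minimality.

(ii) We have $\Pb\Ub^j\equiv\Pb$ for all $j\geqslant0$, and therefore
\[
 \Pb(\Ub^t-\Ib)\Qb-t\,\Pb(\Ub-\Ib)\Qb
 =\sum_{j=0}^{t-1}(\Pb\Ub^j-\Pb)(\Ub\Qb-\Qb)\in\cJ^2.\qedhere
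\]
\end{proof}

For the upper bound, choose one representative of each class of $\SG$ modulo
$\cJ$, with $\Ib$ representing its own class. Let $\Rb(w)$ be the
representative of $\Ab_w$, and put
\[
 \Db(\eps):=0,\qquad
 \Db(iv):=\Ab_i\Rb(v)-\Rb(iv)\qquad(i\in\Sigma_m,\ v\in\Sigma_m^*).
\]
Both $\Rb$ and $\Db$ take finitely many values, and those of $\Db$ lie in
$\cJ$.

\begin{lemma}\label{lem:expand}
For every word $w$,
\begin{equation}\label{eq:expand}
 \Ab_w=\sum_{j=0}^{k}\ \sum_{w=uv_1\cdots v_j}\Rb(u)\Db(v_1)\cdots\Db(v_j).
\end{equation}
\end{lemma}

\begin{proof}
As the cut in $w=uv$ moves from the left end of $w$ to the right end, the
matrix $\Ab_u\Rb(v)$ changes from $\Rb(w)$ to $\Ab_w$. Moving the cut past the
first letter of $v$ adds $\Ab_u\Db(v)$. Thus
\[
 \Ab_w=\Rb(w)+\sum_{w=uv}\Ab_u\Db(v).
\]
Substitute this formula for $\Ab_u$ on the right, $k$ times in all. The terms
that still contain a factor $\Ab_u$ have $k+1$ factors from $\cJ$, so they
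vanish.
\end{proof}

\begin{theorem}\label{thm:traces}
Let $\A$ be a finite non-degenerate set of complex $d\times d$ matrices such
that the trace takes finitely many values on $\SG$, and let $k$ be given by
\eqref{eq:k}. Then there are $C_1,C_2>0$ with
$C_1n^k\leqslant m_n(\A)\leqslant C_2n^k$ for all $n\geqslant1$.
\end{theorem}

\begin{proof}
For $|w|=n$, the inner sum in \eqref{eq:expand} has at most $(n+1)^j$ terms,
all drawn from a fixed finite set. This gives the upper bound.

Since $m_n(\A)$ is never zero, it suffices to prove the lower bound for large
$n$. If $k=0$, then $\cJ=0$, so $\SG$ is finite and the bound is clear. Let
$k\geqslant1$. As $\cJ^k\neq0$, Lemma~\ref{lem:loops}(i) provides loops
$(\Pb_i,\Ub_i,\Qb_i)$ with
\[
 \Zb:=\prod_{i=1}^k\Pb_i(\Ub_i-\Ib)\Qb_i\neq0,
\]
the factors being taken in order. As $\cJ^{k+1}=0$, Lemma~\ref{lem:loops}(ii)
gives the exact identity
\begin{equation}\label{eq:pump}
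 \prod_{i=1}^k\bigl(\Pb_i\Ub_i^t\Qb_i-\Pb_i\Qb_i\bigr)=t^k\Zb
 \qquad(t\geqslant1).
\end{equation}

Each $\Ub_i$ satisfies $\Ub_i^a\equiv\Ub_i^b$ for some $a\neq b$. Then
$\Ub_i^a-\Ub_i^b$ is nilpotent, so the nonzero eigenvalues of $\Ub_i$ are
roots of unity. Let $s\geqslant d$ be a common multiple of their orders, for
all $i$. By the binomial theorem applied to each Jordan block, the entries of
$\Ub_i^{st}$ are polynomials in $t$ for $t\geqslant1$.

Now replace $t$ by $st$ in \eqref{eq:pump} and multiply out. Each of the $2^k$
terms is a polynomial in $t$ with matrix coefficients, and their sum has
degree $k$. So one of them, say $\pm\Gb(t)$, has degree at least $k$. Here
$\Gb(t)$ is a product of exactly $\alpha t+\beta$ elements of $\A$, for fixed
integers $\alpha,\beta\geqslant0$, and $\alpha\geqslant1$ because $\Gb$ is not
constant. Hence there is $c>0$ with $m_{\alpha t+\beta}(\A)\geqslant ct^k$ for
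all large $t$. Given a large $n$, take $t=\lceil(n-\beta)/\alpha\rceil$, so
that $n\leqslant\alpha t+\beta<n+\alpha$. Submultiplicativity gives
\[
 c\Bigl(\frac{n-\beta}{\alpha}\Bigr)^k\leqslant m_{\alpha t+\beta}(\A)
 \leqslant m_n(\A)\max_{0\leqslant j<\alpha}m_j(\A),
\]
which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonzero integer matrix has norm at least $1$, so $\rho(\A)\geqslant1$. If
$\rho(\A)>1$, then $\log m_n(\A)\sim n\log\rho(\A)$ and $\GrDeg(\A)=\infty$.
If $\rho(\A)=1$, then every eigenvalue $\lambda$ of a product of length
$\ell\geqslant1$ satisfies
$|\lambda|\leqslant\lim_{t\to\infty}m_{\ell t}(\A)^{1/t}=1$. The traces of the
elements of $\SG$ are therefore integers in $[-d,d]$.
Theorem~\ref{thm:traces} now gives the two bounds, and with them
$\GrDeg(\A)=k$.
\end{proof}

We close this section with the complex version proved in \cite{BCH}, where
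$\SG$ is called \emph{tame} if every nonzero eigenvalue of each of its elements
is a root of unity.

\begin{corollary}\label{cor:tame}
Let $\A$ be a finite non-degenerate set of complex $d\times d$ matrices with
$\SG$ tame. Then the conclusion of Theorem~\ref{thm:traces} holds. Moreover,
$k+1$ is the least $\ell$ such that, for some $b\geqslant1$,
\begin{equation}\label{eq:identity}
 \prod_{i=1}^{\ell}(\Xb_i^{2b}-\Xb_i^b)\Yb_i=0
 \qquad\text{for all }\Xb_i,\Yb_i\in\SG.
\end{equation}
\end{corollary}

\begin{proof}
The field generated by the entries of the $\Ab_i$ has finite degree $e$ over a
purely transcendental extension $F$ of $\mathbb{Q}$. An eigenvalue of an
element of $\SG$ thus has degree at most $de$ over $F$. Cyclotomic polynomials
remain irreducible over $F$, so an eigenvalue of order $q$ has
$\varphi(q)\leqslant de$, where $\varphi$ is Euler's function. Only finitely
many eigenvalues occur, hence only finitely many traces, and
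Theorem~\ref{thm:traces} applies.

As $\SG$ is finite modulo $\cJ$, there is $b\geqslant1$ with
$\Xb^{2b}\equiv\Xb^b$ for all $\Xb\in\SG$. This gives \eqref{eq:identity} for
$\ell=k+1$. The identity fails for $\ell=0$, since the empty product is $\Ib$.
If $k\geqslant1$, then Lemma~\ref{lem:loops}(ii) shows that the loops in
\eqref{eq:pump} satisfy
\[
 \prod_{i=1}^k\Pb_i(\Ub_i^{2b}-\Ub_i^b)\Qb_i=b^k\Zb\neq0
\]
for every $b\geqslant1$. Taking $\Xb_i=\Ub_i$ and $\Yb_i=\Qb_i\Pb_{i+1}$, with
$\Pb_{k+1}=\Ib$, we see that \eqref{eq:identity} fails for every
$\ell\leqslant k$.
\end{proof}

\section{Consequences for regular sequences}\label{sec:regular}

We pass from a regular function to matrices in the standard way
\cite{AS,BCH,BR}. The decomposition into automatic functions is then supplied
by Lemma~\ref{lem:expand}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The $\mathbb{Z}$-module spanned by the shifts of $f$ is finitely generated and
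torsion free. Let $g_1,\ldots,g_d$ be a basis, and put
$\gb:=(g_1,\ldots,g_d)^T$. The module is closed under shifts, so there are
integer matrices $\Ab_1,\ldots,\Ab_m$ with $\gb(iv)=\Ab_i\gb(v)$ for all $v$.
Hence
\[
 \gb(wv)=\Ab_w\gb(v)\qquad\text{and}\qquad f(w)=\xb^T\Ab_w\gb(\eps),
\]
where $\xb\in\mathbb{Z}^d$ is defined by $f=\xb^T\gb$. Since $f$ is
non-degenerate, so is $\A=\{\Ab_1,\ldots,\Ab_m\}$.

The $g_j$ are linearly independent over $\mathbb{Q}$, so there are words
$v_1,\ldots,v_d$ for which $\Bb:=[\gb(v_1)\ \cdots\ \gb(v_d)]$ is invertible.
Then
\[
 \Ab_w=[\gb(wv_1)\ \cdots\ \gb(wv_d)]\,\Bb^{-1}.
\]
Each entry of $\Ab_w$ is thus a fixed linear combination of values $f(uwv)$,
with $u$ and $v$ in a fixed finite set. Writing $F_n:=\max_{|w|=n}|f(w)|$, we
obtain constants $C$ and $L$ such that, for all $n$,
\[
 F_n\leqslant C\,m_n(\A)\qquad\text{and}\qquad
 m_n(\A)\leqslant C\max_{0\leqslant j\leqslant L}F_{n+j}.
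\]
By Theorem~\ref{thm:main}, it follows that
$\GrDeg(f)=\GrDeg(\A)\in\mathbb{Z}_{\geqslant0}\cup\{\infty\}$.

Suppose that this degree is finite. Then $\rho(\A)=1$, so $\SG$ has finitely
many traces and Lemma~\ref{lem:expand} applies. It expresses $f$ as a linear
combination of convolutions of entries of $\Rb$ and $\Db$. The shift $\Rb^u$
depends only on the class of $\Ab_u$ modulo $\cJ$, and the shift $\Db^{iu}$
depends only on that class and the letter $i$. So every entry of $\Rb$ and
$\Db$ has finitely many shifts and finitely many values, and is automatic.
Hence $f\in\cR_0(\Sigma_m)$.

Conversely, a convolution of $j+1$ bounded functions is $O(n^j)$ on words of
length $n$. Thus $f\in\cR_0(\Sigma_m)$ implies $\GrDeg(f)<\infty$.
\end{proof}

\end{document}
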